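\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Lm}{\mathbf{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\operatorname{Diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\risk}{\mathcal{R}}

\title{Reducing Kernel Testing In General Designs\\ To The Two-Sample Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two-sample kernel tests can be calibrated by permutation and have optimal power. In general designs, where the mean embeddings follow a linear model, the existing guarantee is a null limit law that requires homoscedasticity. We close this gap for characteristic kernels by an exact reduction. For every $n\times p$ design with $p\log n=o(n)$ and every contrast, a random selection that ignores the responses extracts two samples of size $(1-o(1))n/2$. Outside an event of negligible probability, they coincide with independent i.i.d.\ samples whose laws differ by a known multiple of the tested effect. No replication and no condition on the covariance operators is needed. Every two-sample test therefore extends to general designs, with its level preserved at every sample size. A converse reduction shows that regular designs have the minimax rates of the two-sample problem, in every metric and over general classes of alternatives. In orthogonal designs with small leverages, the two problems are equivalent up to a factor $1-o(1)$ in sample size. We also determine, to first order, which i.i.d.\ samples a design can simulate, and show that the second-order term of our bound is of optimal order.
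\end{abstract}

\section{Introduction}

Kernel tests compare distributions through their mean embeddings in a Reproducing Kernel Hilbert Space (RKHS) \cite{gretton}. For two i.i.d.\ samples, their theory is well developed. Any statistic can be calibrated by permutation. Aggregating Maximum Mean Discrepancy (MMD) tests over bandwidths gives the minimax rate on Sobolev balls, up to an iterated logarithm \cite{schrab}. Studentized tests \cite{harchaoui} are minimax optimal under spectral conditions \cite{hagrass,hagrass26}, and non-asymptotic quantiles have recently been obtained for spectral truncation \cite{lacroix}. Most experiments, however, involve several factors and covariates, and one effect must be tested while the others are present. The observations are then not exchangeable under the null, and these results do not apply.

Ozier-Lafontaine, Arsenteva, Picard and Michel \cite{ozier} addressed this situation with a linear model on the mean embeddings and a truncated kernel Hotelling-Lawley (TKHL) statistic. They derived its chi-square limit under the null, for a fixed number of parameters and a fixed truncation, when all covariance operators share simple leading eigen-elements. They regard a homoscedasticity condition as necessary for general designs. They leave open the non-asymptotic study of power, the choice of the truncation, and the meaning of the model for the distributions themselves. Similar obstacles are met outside kernel methods. In factorial designs, the standard tests for hypotheses on distribution functions \cite{akritas} or on heteroscedastic means \cite{pauly} are asymptotic. Finite-sample tests of regression coefficients assume exchangeable additive errors \cite{lei,guan} or concern the mean of a bounded scalar \cite{gossner}. Minimax rates have been derived for particular mixture designs with smooth densities \cite{autin}. We know of no method that carries both the validity and the optimality of two-sample tests over to an arbitrary design.

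In this work, we prove that testing in a general design reduces to two-sample testing. With a characteristic kernel, a linear model on embeddings is a linear model on laws, so that a contrast is a signed measure $\delta$. We visit the observations in random order and assign each one to a group, or discard it, with probabilities recomputed at each step by linear programming. The groups behave as exact i.i.d.\ samples (Theorem~\ref{th:exact}), and their sizes are the best possible to first order (Theorem~\ref{th:capacity}). Our main result states that every design with $p\log n=o(n)$ yields in this way two samples of almost $n/2$ observations, with laws $\bar P\pm g\delta$ for an explicit constant $g$ (Theorem~\ref{th:main}). Combined with a reduction in the other direction, this compares the minimax risks of the two problems for all classes of alternatives at once (Theorem~\ref{th:equiv}). We obtain permutation tests for interactions and for effects adjusted for continuous covariates, a TKHL test that needs no homoscedasticity, and adaptive minimax rates in general designs.

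Several ingredients are borrowed. When each law is observed a Poisson number of times, the pooled data are an i.i.d.\ sample from the average law. This is noted by Garg et al.\ \cite{garg}, who also show that one observation per law, without further structure, does not allow testing at the i.i.d.\ rate. We show that linear structure can replace replication. Our selection combines rejection sampling \cite{neumann} with balancing constraints like those of the cube method \cite{deville} and of cardinality matching \cite{zubi}. Those methods balance the realized sample, whereas we fix the conditional mean of each successive draw. The analysis uses the $\ell_1$ row-sampling argument of Talagrand \cite{talagrand} and Cohen and Peng \cite{cohenpeng}, and a reweighting lemma of Cohen et al.\ \cite{cohen}.

\section{Testing linear combinations of effects on distributions}

\subsection{A linear model in the input space}

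Let $Y_1,\dots,Y_n$ be independent observations in a measurable space $\mathcal Y$, with laws $P_1,\dots,P_n$. Let $\X$ be a fixed $n\times p$ design matrix of any rank, with rows $x_i'$. For a kernel $k$ with separable RKHS $\mathcal H$, write $\mu(P)=\int k(y,\cdot)\,dP(y)$. The model and the null hypothesis of \cite{ozier} are
\begin{equation}\label{eq:model}
\mu(P_i)=x_i'\Theta,\quad \Theta\in\mathcal H^p,\qquad\qquad H_0:\ \Lm\Theta=0,
\end{equation}
where $\Lm$ is a nonzero $d\times p$ matrix with rows $\ell_1',\dots,\ell_d'$. Two assumptions are in force throughout.

\begin{assumption}\label{A1}
The kernel is measurable, bounded and characteristic: $\mu$ is injective on probability measures.
\end{assumption}

\begin{assumption}\label{A2}
The contrasts are estimable: $\Lm=A\X$ for some matrix $A$. The null model contains the constants: $\X\theta_0=\one$ and $\Lm\theta_0=0$ for some $\theta_0\in\R^p$.
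\end{assumption}

Gaussian and Laplace kernels satisfy the first assumption. The second holds for the usual contrasts of the analysis of variance and covariance. The following observation is proved in Appendix~\ref{app:model}.

\begin{proposition}\label{prop:laws}
Model \eqref{eq:model} holds if and only if there is a vector $\nu=(\nu_1,\dots,\nu_p)'$ of finite signed measures such that
\begin{equation}\label{eq:laws}
P_i=x_i'\nu,\qquad i=1,\dots,n .
\end{equation}
The measures $\delta_j=\ell_j'\nu$ depend only on $P_1,\dots,P_n$ and have total mass zero. The hypothesis $H_0$ holds if and only if $\delta_1=\dots=\delta_d=0$.
\end{proposition}

Thus neither the model nor the hypothesis depends on the characteristic kernel. In factorial designs, $H_0$ is a hypothesis of the type introduced by Akritas and Arnold \cite{akritas}.

\paragraph{One-way and two-way designs.} In a one-way design, $H_0$ states that all levels have the same law, and permutation tests are valid. In a $2\times2$ design, the absence of interaction reads $P_{11}+P_{22}=P_{12}+P_{21}$. The four laws may then be distinct, with distinct covariance operators. Suppose that the cells have equal sizes. The diagonal and off-diagonal cells have the same average law, but they do not form i.i.d.\ samples, since each cell contributes a fixed number of observations. With many replicates, it is enough to draw the cell of each new observation at random. With continuous covariates, each law is seen only once, and the probabilities must be corrected every time an observation is used.

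\subsection{Hypothesis testing with rebalanced rejection sampling}

An \emph{allocation} to $K$ groups is an array of weights $w_{ui}\ge0$, for $u\le K$ and $i\le n$, such that $\sum_uw_{ui}\le1$ for each $i$. The mass, the barycenter and the law of group $u$ are
\[
M_u=\sum_iw_{ui},\qquad \xi_u=\frac1{M_u}\sum_iw_{ui}x_i,\qquad Q_u=\frac1{M_u}\sum_iw_{ui}P_i=\xi_u'\nu ,
\]
and we require $M_u>0$. The allocation is \emph{balanced} if all differences $\xi_u-\xi_{u'}$ lie in the row space of $\Lm$. In that case $Q_1=\dots=Q_K$ under $H_0$.

Fix an allocation and sample sizes $m_1,\dots,m_K$. Start with $K$ empty lists and $U=\{1,\dots,n\}$, and repeat two steps until $U$ is empty.
\begin{enumerate}
\item For each $u$, find the largest $c_u=c_u(U)\in[0,1]$ for which there are $q_{ui}\in[0,w_{ui}]$, $i\in U$, with
\begin{equation}\label{eq:lp}
\frac1{|U|}\sum_{i\in U}q_{ui}x_i=\frac{c_u}{n}\sum_{i=1}^nw_{ui}x_i .
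\end{equation}
This linear program is feasible, since $c_u=0$ is allowed. One solution is fixed for each $U$.
\item Draw $I$ uniformly in $U$. Append $Y_I$ to list $u$ with probability $q_{uI}$, or discard it with probability $1-\sum_uq_{uI}$. In all cases, remove $I$ from $U$.
\end{enumerate}
Let $N_u$ be the final length of list $u$. The procedure \emph{succeeds} on the event $S=\{N_u\ge m_u\text{ for all }u\}$. Its output $Z$ then consists of the first $m_u$ elements of each list. Given any $K$-sample test $\psi$, that is, a measurable function of $Z$ with values in $[0,1]$, we test $H_0$ with
\[
\varphi=\psi(Z)\,\one_S .
\]
The selection never looks at the responses. In particular, $\Pb(S)$ can be evaluated by simulation before the data are collected.

\section{Finite-sample distribution of the extracted samples}

We first identify the law of the output. No condition is placed on the design beyond Assumption~\ref{A2}.

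\begin{theorem}\label{th:exact}
Under model \eqref{eq:model}, there is an array $Z^*$ with law $\bigotimes_uQ_u^{\otimes m_u}$, defined on an extension of the probability space, such that $Z=Z^*$ on $S$. Hence, for every test $\psi$,
\begin{equation}\label{eq:transfer}
\E\,\psi(Z^*)-\Pb(S^c)\ \le\ \E\,\varphi\ \le\ \E\,\psi(Z^*).
\end{equation}
If the allocation is balanced and $\psi$ has level $\alpha$ for the equality of $K$ laws, then $\varphi$ has level $\alpha$ for $H_0$.
\end{theorem}

The proof is given in Appendix~\ref{app:exact}. By \eqref{eq:lp}, an observation that enters list $u$ has law $Q_u$ whatever has happened before. The law in the theorem is averaged over the selection, so $\psi$ must not use the covariates of the selected observations, and a failed run must count as a non-rejection. If $\psi$ is a permutation test with randomized tie-breaking, the type-I error of $\varphi$ lies in $[\alpha-\Pb(S^c),\alpha]$ for every null distribution.

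The power depends on how long the lists are. For a matrix $B$, let $h(B)$ be its maximal leverage, that is, the largest diagonal entry of the orthogonal projector on $\im B$. Put $h_u=h(\diag(w_{u1},\dots,w_{un})\X)$.

\begin{theorem}\label{th:capacity}
Let $\eta\in(0,1)$.
\begin{enumerate}
\item[(i)] Let $\Lambda=\log(3Kn^2/\eta)$. For every allocation, with probability at least $1-\eta$,
\[
N_u\ \ge\ M_u\bigl(1-16\sqrt{h_u\Lambda}\bigr)-\sqrt{2M_u\Lambda},\qquad u=1,\dots,K .
\]
\item[(ii)] Conversely, let $\mathcal Y=[0,1]$ and let $\xi_1,\dots,\xi_K$ belong to the convex hull of the $x_i$. Consider any randomized map of $(Y_1,\dots,Y_n)$, which may look at the responses. Suppose that, whenever \eqref{eq:laws} holds, the law of its output is within total variation distance $\eta$ of $\bigotimes_u(\xi_u'\nu)^{\otimes m_u}$. Then there is an allocation $w$ such that, for all $u$ and all $\theta$ with $\X\theta\in[0,1]^n$,
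\[
\Bigl|\sum_iw_{ui}\,x_i'\theta-m_u\,\xi_u'\theta\Bigr|\le\eta\, m_u .
\]
In particular, $M_u\ge(1-\eta)m_u$.
\item[(iii)] Consider the one-way design with $p\ge4$ levels of equal sizes. A map as in (ii) with $K=1$, $\xi_1=n^{-1}\sum_ix_i$, $\eta\le1/2$ and $m_1\ge n/2$ must satisfy
\[
m_1\le n+p-z_p\sqrt{n(p-1)/2},
\]
where $z_p$ is the standard normal quantile of order $1-(\log2)/p$.
\end{enumerate}
\end{theorem}

The proof is given in Appendix~\ref{app:capacity}. The key point for (i) is that an observation is removed whether or not it is accepted. The remaining set is therefore a uniform random subset, and by duality, solving \eqref{eq:lp} becomes a question about row sampling in $\ell_1$.

When $h_u\Lambda$ and $\Lambda/M_u$ are small, parts (i) and (ii) match: allocations describe, to first order, all the i.i.d.\ samples with laws $\xi'\nu$ that the design can simulate. For $K=1$, the largest mass of an allocation with barycenter $\xi$ is $n$ times the zonoid depth of $\xi$ \cite{koshevoy}. This differs from the Gaussian linear model, where designs are compared through $\X'\X$ alone \cite{hansen}. In (iii), the leverage is $h=p/n$ and $z_p\sim\sqrt{2\log p}$. As $p\to\infty$, any procedure thus loses at least a fraction $\min\{1/2,(1+o(1))\sqrt{h\log p}\}$ of the sample. The term $\sqrt{h_u\Lambda}$ in (i) is therefore of optimal order when $p$ is a power of $n$. Moreover, $p\log n=o(n)$ is necessary in this design for extracting $(1-o(1))n$ observations.

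\section{The two-sample reduction of a general design}

We now construct an allocation for an arbitrary design, with no assumption on its leverages. For $r\ge0$, define
\[
\gamma_r=\min_{\|\Lm\theta\|_\infty=1}\ \min_{|J|\le r}\ \frac1n\sum_{i\notin J}|x_i'\theta|,\qquad\qquad
\Gamma=\min_{\|\Lm\theta\|_\infty=1}\ \max_i|x_i'\theta| ,
\]
where $J$ ranges over subsets of $\{1,\dots,n\}$. Both constants measure how much a unit effect moves the observations, and $\gamma_r\le\gamma_0\le\Gamma$. Estimability gives $\gamma_0>0$. The trimmed constant $\gamma_r$ vanishes only if a nonzero effect can be confined to $r$ observations.

\begin{theorem}\label{th:main}
Let $\eps,\eta\in(0,1)$ and $r=2^{14}\eps^{-4}p\log(6n^2/\eta)$, and assume that $r\le\eps n/2$. Set
\[
m=\lceil(1-\eps)n/2\rceil,\qquad g=(1-\eps)\gamma_r .
\]
For each $j\le d$ there is a balanced allocation to two groups, computed from $\X$ and $\Lm$, whose laws under model \eqref{eq:model} are
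\[
Q_+=\bar P+g\,\delta_j,\qquad Q_-=\bar P-g\,\delta_j ,
\]
and for which the procedure with $m_+=m_-=m$ fails with probability at most $\eta$. Here $\bar P$ is a weighted average of the $P_i$, with known weights that do not depend on $j$. If $h(\X)\le p/r$, one may take $g=(1-\eps)\gamma_0$ and $\bar P=n^{-1}\sum_iP_i$.
\end{theorem}

The proof is given in Appendix~\ref{app:main}. When $p\log n=o(n)$, one can take $\eta=n^{-2}$ and let $\eps$ tend to zero, so that almost all observations are used. For $d=1$ and small leverages, the product $2mg$ is then $(1-o(1))n\gamma_0$. This cannot be improved: Theorem~\ref{th:capacity}(ii) forces $2mg\le n\gamma_0(1+4\eta m)$ for any procedure (Appendix~\ref{app:product}).

We next compare the two testing problems. Let $\mathcal C$ be any convex set of laws and $\mathcal D$ any set of signed measures. Typically, $\mathcal D$ consists of the elements of a smoothness class whose norm exceeds some $\rho$. All tests may be randomized, and must have level $\alpha$ on the whole null hypothesis, without reference to $\mathcal C$. We define two minimax type-II errors:
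\begin{itemize}
\item $\risk_\X(\mathcal D,\alpha)$ for testing $H_0$ in model \eqref{eq:model}, against the alternative that all $P_i\in\mathcal C$ and $\delta_j\in\mathcal D$ for some $j$;
\item $\risk_m(\mathcal D,\alpha)$ for testing $Q_+=Q_-$ from two i.i.d.\ samples of size $m$, against the alternative that $Q_\pm\in\mathcal C$ and $(Q_+-Q_-)/2\in\mathcal D$.
\end{itemize}

A sharper comparison holds when the hypothesis is \emph{orthogonal} in the following sense. The observations are partitioned into groups $G_1,\dots,G_K$, of sizes $n_u$, whose indicator vectors belong to $\im\X$. The differences between their barycenters span the row space of $\Lm$. Then $H_0$ states that the laws $Q_u=n_u^{-1}\sum_{i\in G_u}P_i$ coincide, and $h_u$ is the maximal leverage of the design restricted to $G_u$. For a set $\mathcal A$ of $K$-tuples of laws, let $\risk_\X(\mathcal A,\alpha)$ be the minimax type-II error against $(Q_1,\dots,Q_K)\in\mathcal A$. Let $\risk_{(m_u)}(\mathcal A,\alpha)$ be its analogue for $K$ i.i.d.\ samples of sizes $m_u$.

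\begin{theorem}\label{th:equiv}
\begin{enumerate}
\item[(i)] In the setting of Theorem~\ref{th:main}, for all $\mathcal C$, $\mathcal D$ and $\alpha$,
\[
\risk_n(\Gamma\mathcal D,\alpha)\ \le\ \risk_\X(\mathcal D,\alpha)\ \le\ \risk_m(g\mathcal D,\alpha/d)+\eta .
\]
\item[(ii)] Let the hypothesis be orthogonal, let $\Lambda=\log(3Kn^2/\eta)$, and suppose that $m_u=\lfloor n_u(1-18\sqrt{h_u\Lambda})\rfloor\ge1$ for all $u$. Then, for all $\mathcal A$ and $\alpha$,
\[
\risk_{(n_u)}(\mathcal A,\alpha)\ \le\ \risk_\X(\mathcal A,\alpha)\ \le\ \risk_{(m_u)}(\mathcal A,\alpha)+\eta .
\]
\end{enumerate}
\end{theorem}

The proof is given in Appendix~\ref{app:equiv}. The theorem does not require the two-sample risk to be known. Any present or future bound for two samples gives a bound for the design.

As an example of (ii), take a regular two-level factorial design, full or fractional, and let the $p$ orthogonal columns of $\X$ code the constant and any chosen main effects and interactions. To test one effect, group the observations by the sign of its column. On each half, two columns are either orthogonal or equal up to sign, so $h_u\le2p/n$. If $p\log n=o(n)$, testing this effect is as hard as the two-sample problem, up to a factor $1-o(1)$ in sample size. This holds without replication and whatever the size of the other effects.

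\section{Leveraging two-sample kernel tests in general designs}\label{sec:appli}

\paragraph{Testing with the TKHL statistic.} Let $\psi$ be the permutation test based on the one-way TKHL statistic of the extracted samples. By Theorem~\ref{th:exact}, it has level $\alpha$ for every $n$, without homoscedasticity and without spectral gaps. The kernel and the truncation may be chosen as any symmetric function of the pooled extracted sample. Nystr\"om approximations are allowed, provided that the same rule is applied to the observed and to the permuted samples. Homoscedasticity is thus a requirement of the least squares chi-square calibration, and the testing problem itself does not need it.

\paragraph{Minimax separation rates.} Apply Theorem~\ref{th:main} with $\eps=1/2$ and $\eta=1/n$. Call a sequence of designs \emph{regular} if $d$ is fixed, $p\log n=o(n)$, and $g$ and $\Gamma$ stay in a compact subset of $(0,\infty)$. The bounded convergent designs of \cite{ozier} are regular, and so are many designs with growing $p$ (Appendix~\ref{app:regular}). The minimax separation is the infimum of the $\rho$ for which some test of level $\alpha$ has type-II error at most $\beta$. We write $\mathcal W^s(R)$ for the Sobolev ball of functions $f\in L^1(\R^D)\cap L^2(\R^D)$ with $\int\|t\|^{2s}|\hat f(t)|^2dt\le(2\pi)^DR^2$.

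\begin{corollary}\label{cor:rates}
Fix $\alpha,\beta\in(0,1/3)$ and consider a regular sequence of designs.
\begin{enumerate}
\item[(a)] Let $\mathcal Y=\R^D$. Under the alternative, let all $P_i$ have densities bounded by a fixed constant, and let some $\delta_j$ have a density in $\mathcal W^s(R)$ with $L^2$ norm larger than $\rho$. For every $s>0$, the minimax separation is of order $n^{-2s/(4s+D)}$. The aggregated MMD test of \cite{schrab}, applied to the extracted samples, attains $(\log\log n/n)^{2s/(4s+D)}$ up to a constant, without knowing $s$ or $R$.
\item[(b)] Let $\mathcal Y$ have $D$ points, with $2\le D=o(n^{3/2})$. Against the alternative $\max_j\|\delta_j\|_1\ge\rho$, the minimax separation is of order $\max(D^{1/4}n^{-1/2},D^{1/2}n^{-3/4})$.
\end{enumerate}
\end{corollary}

The power guarantees of the spectral regularized tests \cite{hagrass,hagrass26} carry over as well, by \eqref{eq:transfer}. Their conditions bear on the pooled law and on the relative density of one sample, which here are $\bar P$ and $1+g\,d\delta_j/d\bar P$.

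\paragraph{Nonlinear effects of covariates.} Suppose that each $P_i$ has a density in $[1-\kappa,1+\kappa]$ with respect to a law $\tilde P_i$, and that the $\tilde P_i$ satisfy the model and $H_0$. By Pinsker's inequality, the level is then at most $\alpha+\kappa\sqrt{n/2}$. For example, let the null law depend on a covariate in $[0,1]^q$, through a conditional density that is bounded below and uniformly $s$-H\"older in the covariate. Piecewise Taylor polynomials with $p\asymp n/\log^2n$ columns give $\kappa=O(p^{-s/q})$. The excess level then vanishes as soon as $s>q/2$. This is one reason for allowing $p$ to be almost as large as $n$.

\section{Discussion and Limitations}

With a characteristic kernel, a general design can be converted into a two-sample problem before any statistic is chosen. The level is preserved for all designs, the minimax rates for regular designs, and the minimax risk to first order in the sample size for orthogonal hypotheses with small leverages. The construction also applies beyond testing. With $K=1$, it gives i.i.d.\ observations from the fitted law $\xi'\nu$, to which any distribution-free method can be applied.

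The optimality we prove is of minimax type. At a given alternative with strong nuisance effects, pooling adds variance that a regression would remove. For non-orthogonal hypotheses a constant factor is lost: for a uniformly spread covariate, $\gamma_0^2$ is $3/4$ of the variance of the covariate, which is the quantity that governs least squares. When $\Gamma/g$ diverges, the two bounds of Theorem~\ref{th:equiv}(i) do not match. We also make no claim about the best dependence on $d$ when the number of contrasts grows.

The test is randomized. Twice the average of the $p$-values over repeated runs, with the value $1$ for a failed run, is again a valid $p$-value \cite{vovk}. The constant $2^{14}$ is crude, and in practice the sizes $m_u$ should be set by simulating the selection. We report no numerical experiments. Finally, the observations must be independent, and for a kernel that is not characteristic, \eqref{eq:laws} and $\Lm\nu=0$ have to be taken as the model and the hypothesis.

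\begin{thebibliography}{99}\small
\bibitem{akritas} M. G. Akritas and S. F. Arnold. Fully nonparametric hypotheses for factorial designs I. \emph{J. Amer. Statist. Assoc.} 89, 1994.
\bibitem{autin} F. Autin and C. Pouet. Tests on components of density mixtures. arXiv:0912.0786, 2009.
\bibitem{blm} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{chan} S.-O. Chan, I. Diakonikolas, G. Valiant and P. Valiant. Optimal algorithms for testing closeness of discrete distributions. \emph{SODA}, 2014.
\bibitem{cohen} M. B. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng and A. Sidford. Uniform sampling for matrix approximation. \emph{ITCS}, 2015.
\bibitem{cohenpeng} M. B. Cohen and R. Peng. $\ell_p$ row sampling by Lewis weights. \emph{STOC}, 2015.
\bibitem{deville} J.-C. Deville and Y. Till\'e. Efficient balanced sampling: the cube method. \emph{Biometrika} 91, 2004.
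\bibitem{garg} S. Garg, C. Pabbaraju, K. Shiragur and G. Valiant. Testing with non-identically distributed samples. \emph{Trans. Mach. Learn. Res.}, 2025.
\bibitem{gossner} O. Gossner and K. H. Schlag. Finite-sample exact tests for linear regressions with bounded dependent variables. \emph{J. Econometrics} 177, 2013.
\bibitem{gretton} A. Gretton, K. Borgwardt, M. Rasch, B. Sch\"olkopf and A. Smola. A kernel two-sample test. \emph{J. Mach. Learn. Res.} 13, 2012.
\bibitem{guan} L. Guan. A conformal test of linear models via permutation-augmented regressions. \emph{Ann. Statist.} 52, 2024.
\bibitem{hagrass26} O. Hagrass and B. K. Sriperumbudur. Regularization vs.\ convolution in kernel-based hypothesis testing. arXiv:2611.06778, 2026.
\bibitem{hagrass} O. Hagrass, B. K. Sriperumbudur and B. Li. Spectral regularized kernel two-sample tests. \emph{Ann. Statist.} 52, 2024.
\bibitem{hansen} O. H. Hansen and E. N. Torgersen. Comparison of linear normal experiments. \emph{Ann. Statist.} 2, 1974.
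\bibitem{harchaoui} Z. Harchaoui, F. Bach and E. Moulines. Testing for homogeneity with kernel Fisher discriminant analysis. \emph{NeurIPS}, 2007.
\bibitem{hoeffding} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 1963.
\bibitem{koshevoy} G. Koshevoy and K. Mosler. Zonoid trimming for multivariate distributions. \emph{Ann. Statist.} 25, 1997.
\bibitem{lacroix} P. Lacroix, B. Michel, F. Picard and V. Rivoirard. Non-asymptotic two-sample kernel testing with the spectrally truncated normalized MMD. arXiv:2604.07153, 2026.
\bibitem{lei} L. Lei and P. J. Bickel. An assumption-free exact test for fixed-design linear models with exchangeable errors. \emph{Biometrika} 108, 2021.
\bibitem{liyuan} T. Li and M. Yuan. On the optimality of Gaussian kernel based nonparametric tests against smooth alternatives. \emph{J. Mach. Learn. Res.} 25, 2024.
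\bibitem{mallows} C. L. Mallows. An inequality involving multinomial probabilities. \emph{Biometrika} 55, 1968.
\bibitem{neumann} J. von Neumann. Various techniques used in connection with random digits. \emph{Nat. Bur. Standards Appl. Math. Ser.} 12, 1951.
\bibitem{ozier} A. Ozier-Lafontaine, P. Arsenteva, F. Picard and B. Michel. Extending kernel testing to general designs. arXiv:2405.13799, 2024.
\bibitem{pauly} M. Pauly, E. Brunner and F. Konietschke. Asymptotic permutation tests in general factorial designs. \emph{J. R. Stat. Soc. B} 77, 2015.
\bibitem{schrab} A. Schrab, I. Kim, M. Albert, B. Laurent, B. Guedj and A. Gretton. MMD aggregated two-sample test. \emph{J. Mach. Learn. Res.} 24, 2023.
\bibitem{slud} E. V. Slud. Distribution inequalities for the binomial law. \emph{Ann. Probab.} 5, 1977.
\bibitem{talagrand} M. Talagrand. Embedding subspaces of $L_1$ into $\ell_1^N$. \emph{Proc. Amer. Math. Soc.} 108, 1990.
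\bibitem{vovk} V. Vovk and R. Wang. Combining $p$-values via averaging. \emph{Biometrika} 107, 2020.
\bibitem{zubi} J. R. Zubizarreta, R. D. Paredes and P. R. Rosenbaum. Matching for balance, pairing for heterogeneity in an observational study of the effectiveness of for-profit and not-for-profit high schools in Chile. \emph{Ann. Appl. Stat.} 8, 2014.
\end{thebibliography}

\appendix

\section{Linear model in the input space}\label{app:model}

\begin{proof}[Proof of Proposition~\ref{prop:laws}]
A finite signed measure of total mass zero is a multiple of a difference of two probability measures. By Assumption~\ref{A1}, it vanishes if its embedding does.

Assume \eqref{eq:model} and let $a\in\ker\X'$. The measure $\sum_ia_iP_i$ has mass $a'\X\theta_0=0$ and embedding $a'\X\Theta=0$, so it is zero. Hence $(P_i(B))_{i\le n}\in\im\X$ for every measurable set $B$. With $P=(P_1,\dots,P_n)'$ and $\X^+$ the pseudo-inverse, $\nu=\X^+P$ satisfies \eqref{eq:laws}. Conversely, \eqref{eq:laws} gives \eqref{eq:model} with $\Theta=\mu(\nu)$.

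Finally, $\Lm\nu=AP$ depends only on $P$. Its components have masses $A\one=\Lm\theta_0=0$ and embeddings $A\X\Theta=\Lm\Theta$. Thus $\Lm\nu=0$ if and only if $\Lm\Theta=0$.
\end{proof}

\section{Proof of Theorem~\ref{th:exact}}\label{app:exact}

At step $t$, let $U_t$ be the remaining set, $I_t$ the drawn index and $u_t\in\{0,1,\dots,K\}$ its destination, where $0$ means discarded. Let $\mathcal F_t$ be generated by $(I_s,u_s,Y_{I_s})_{s\le t}$. The whole sequence $(I_t,u_t)_{t\le n}$ is independent of the responses, and no index is drawn twice. Given $\mathcal F_{t-1}$ and $(I_t,u_t)$, the variable $Y_{I_t}$ therefore has law $P_{I_t}$. By \eqref{eq:laws} and \eqref{eq:lp}, for $u\ge1$ and any measurable set $B$,
\begin{equation}\label{eq:step}
\Pb(u_t=u,\ Y_{I_t}\in B\mid\mathcal F_{t-1})=\Bigl(\frac1{|U_t|}\sum_{i\in U_t}q_{ui}x_i\Bigr)'\nu(B)=\pi_{u,t}\,Q_u(B),\qquad \pi_{u,t}=\frac{c_u(U_t)M_u}{n}.
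\end{equation}

For $a\ge1$, let $f_{u,a}$ be bounded positive measurable functions with $\int f_{u,a}\,dQ_u=1$, and with $f_{u,a}=1$ for $a>m_u$. Let $N_{u,t}$ be the length of list $u$ after step $t$, let $Z_{u,a}$ be its $a$-th element, and set
\[
F_t=\prod_u\prod_{a\le N_{u,t}}f_{u,a}(Z_{u,a}).
\]
Since $N_{u,t-1}$ is $\mathcal F_{t-1}$-measurable, \eqref{eq:step} gives
\[
\E[F_t\mid\mathcal F_{t-1}]=F_{t-1}\Bigl(1+\sum_u\pi_{u,t}\Bigl(\int f_{u,N_{u,t-1}+1}\,dQ_u-1\Bigr)\Bigr)=F_{t-1}.
\]
Hence $\E F_n=1$.

Complete each list that is too short with fresh independent draws from $Q_u$. Let $Z^*$ consist of the first $m_u$ elements of each completed list. Then $Z^*=Z$ on $S$, and integrating out the fresh draws gives
\[
\E\prod_u\prod_{a\le m_u}f_{u,a}(Z^*_{u,a})=\E F_n=1 .
\]
Take $f_{u,a}=(\one_{B_{u,a}}+\tau)/(Q_u(B_{u,a})+\tau)$ for measurable sets $B_{u,a}$, clear the denominators and let $\tau\downarrow0$. We obtain $\Pb(Z^*\in\prod B_{u,a})=\prod Q_u(B_{u,a})$, which is the announced law.

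Since $\varphi=\psi(Z^*)\one_S$, inequality \eqref{eq:transfer} follows. For a balanced allocation, $Q_u-Q_{u'}$ is a linear combination of the $\delta_j$. It vanishes under $H_0$, so $\E\varphi\le\E\psi(Z^*)\le\alpha$. \qed

\section{Proof of Theorem~\ref{th:capacity}}\label{app:capacity}

\subsection{Main proof of part (i)}

Fix a group $u$ and omit it from the notation. The set $U_t$ is uniform among the subsets of size $n-t+1$. By Proposition~\ref{prop:rate} below and a union bound, with probability at least $1-2n^2e^{-\Lambda}$,
\[
V:=\sum_{t=1}^n\pi_t=\frac Mn\sum_{t=1}^nc(U_t)\ \ge\ \frac Mn\sum_{s=1}^n\Bigl(1-8\sqrt{h\Lambda n/s}\Bigr)\ \ge\ M\bigl(1-16\sqrt{h\Lambda}\bigr).
\]

Let $\chi_t$ indicate that the list grows at step $t$. By \eqref{eq:step}, its conditional mean is $\pi_t$. For $\tau>0$,
\[
\E\bigl[e^{\tau(\pi_t-\chi_t)}\mid\mathcal F_{t-1}\bigr]\le\exp\bigl(\pi_t(\tau-1+e^{-\tau})\bigr)\le\exp\Bigl(\frac{\tau^2M}{2n}\Bigr),
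\]
because $\pi_t\le M/n$. Thus $\E e^{\tau(V-N)}\le e^{\tau^2M/2}$. Taking $\tau=\sqrt{2\Lambda/M}$ gives $\Pb(V-N>\sqrt{2M\Lambda})\le e^{-\Lambda}$. Summing over the groups, the total exceptional probability is at most $K(2n^2+1)e^{-\Lambda}\le\eta$. \qed

\subsection{Probability bound on the acceptance rate}

Let $\tilde\X$ be the matrix with rows $\tilde x_i'=w_ix_i'$. Let $H$ be the orthogonal projector on $\im\tilde\X$, so that $h=\max_iH_{ii}$. Write $f_i^+=\max(f_i,0)$ and $\mathcal B=\{f\in\im\tilde\X:\|f\|_1\le1\}$. For a set $U$ of size $s\ge1$, define
\[
\Delta(U)=\sup_{f\in\mathcal B}\Bigl\{\sum_{i=1}^nf_i^+-\frac ns\sum_{i\in U}f_i^+\Bigr\}\ \ge0 .
\]

\begin{proposition}\label{prop:rate}
If $U$ is uniform among the subsets of size $s$, then $\Pb\bigl(c(U)<1-8\sqrt{h\Lambda n/s}\bigr)\le2ne^{-\Lambda}$.
\end{proposition}

\begin{proof}
Since $c(U)\ge0$, we may assume that $h\Lambda n/s\le1$. The number $\tau=\frac12\sqrt{\Lambda n/(hs)}$ then satisfies $2\tau h\le1$ and $4\tau^2hs/n=\Lambda$. By Lemma~\ref{lem:laplace} and Markov's inequality, with probability at least $1-2ne^{-\Lambda}$,
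\[
\Delta(U)\le\frac{2\Lambda n}{\tau s}=4\sqrt{h\Lambda n/s}.
\]
We conclude with Lemma~\ref{lem:dual}.
\end{proof}

\begin{lemma}\label{lem:dual}
For every nonempty $U$, we have $c(U)\ge1-2\Delta(U)$.
\end{lemma}

\begin{proof}
Put $c=1-2\Delta(U)$ and assume that $c>0$. Writing $q_i=t_iw_i$, we must show that $c\sum_{i\le n}\tilde x_i$ belongs to the compact convex set $\{\frac ns\sum_{i\in U}t_i\tilde x_i:t\in[0,1]^U\}$. The support function of this set at $\theta$ is $\frac ns\sum_{i\in U}(\tilde x_i'\theta)^+$. It is therefore enough to check that
\[
c\sum_{i=1}^nf_i\le\frac ns\sum_{i\in U}f_i^+\qquad\text{for all }f\in\im\tilde\X .
\]
This is clear if $\sum_if_i\le0$. Otherwise $\|f\|_1\le2\sum_if_i^+$, and
\[
\frac ns\sum_{i\in U}f_i^+\ \ge\ \sum_if_i^+-\Delta(U)\|f\|_1\ \ge\ c\sum_if_i^+\ \ge\ c\sum_if_i . \qedhere
\]
\end{proof}

The next lemma adapts the argument of \cite{talagrand,cohenpeng}. Its first step is Hoeffding's comparison of sampling with and without replacement \cite{hoeffding}.

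\begin{lemma}\label{lem:laplace}
If $U$ is uniform among the subsets of size $s$ and $0<2\tau h\le1$, then
\[
\E\exp\bigl(\tau s\Delta(U)/n\bigr)\le2n\exp(4\tau^2hs/n).
\]
\end{lemma}

\begin{proof}
The function $\Psi(C)=\exp\bigl(\tau\sup_{f\in\mathcal B}\sum_i(s/n-C_i)f_i^+\bigr)$ is convex on $\R^n$, and the left-hand side equals $\E\Psi(\one_U)$. Let $J_1,\dots,J_s$ be i.i.d.\ uniform indices, and let $C_i$ count the occurrences of $i$. We may generate $U$ by completing the set $\{J_1,\dots,J_s\}$ uniformly at random to size $s$. By symmetry $\E[C\mid U]=\one_U$, so $\E\Psi(\one_U)\le\E\Psi(C)$.

Let $J_1',\dots,J_s'$ be an independent copy of the indices, and let $\sigma_1,\dots,\sigma_s$ be independent random signs. Jensen's inequality, symmetry, the convexity of the exponential and the contraction principle (Appendix~\ref{app:aux}) give
\[
\E\Psi(C)\le\E\exp\Bigl(\tau\sup_{f\in\mathcal B}\sum_a\sigma_a\bigl(f^+_{J_a'}-f^+_{J_a}\bigr)\Bigr)
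\le\E\exp\Bigl(2\tau\sup_{f\in\mathcal B}\sum_a\sigma_af^+_{J_a}\Bigr)
\le\E\exp\Bigl(2\tau\sup_{f\in\mathcal B}\sum_a\sigma_af_{J_a}\Bigr).
\]
For $f\in\mathcal B$ we have $f=Hf$ and $\|f\|_1\le1$, so that
\[
\sum_a\sigma_af_{J_a}=\sum_if_i\sum_a\sigma_aH_{iJ_a}\le\max_i\Bigl|\sum_a\sigma_aH_{iJ_a}\Bigr| .
\]
Since $H$ is an orthogonal projector, $|H_{ij}|\le h$ and $\sum_jH_{ij}^2=H_{ii}\le h$. Using $\cosh x\le1+x^2$ for $|x|\le1$, we get
\[
\E\Psi(C)\le2\sum_{i=1}^n\Bigl(\frac1n\sum_{j=1}^n\cosh(2\tau H_{ij})\Bigr)^s\le2n\bigl(1+4\tau^2h/n\bigr)^s\le2n\exp(4\tau^2hs/n). \qedhere
\]
\end{proof}

\subsection{Proof of parts (ii) and (iii)}

The idea is that, for laws with a large random support, a procedure can do no better than copy its inputs, and the input values carry no information on which ones to copy.

\paragraph{Part (ii).} Order the positions of the output. A position is \emph{new} if its value does not appear at an earlier position. It \emph{copies} $i$ if it is new and its value is $Y_i$. Let $w_{ui}$ be the probability that some position of sample $u$ copies $i$, when the map is applied to an input that is uniform on $[0,1]^n$. At most one position copies $i$, so $\sum_uw_{ui}\le1$.

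Fix $\theta$ with $f=\X\theta\in[0,1]^n$. Let $E_0$ and $E_1$ each consist of $N$ independent uniform points of $[0,1]$, called atoms. Let $\lambda_0$ and $\lambda_1$ be the uniform laws on these sets, and take $\nu=\theta\lambda_1+(\theta_0-\theta)\lambda_0$. Then
\[
P_i=f_i\lambda_1+(1-f_i)\lambda_0,\qquad \xi_u'\nu=(\xi_u'\theta)\lambda_1+(1-\xi_u'\theta)\lambda_0 .
\]
Let $T_u\in[0,1]$ be the fraction of the positions of sample $u$ that are new and have their value in $E_1$. Given the atoms, the expectations of $T_u$ under the target law and under the law of the output differ by at most $\eta$. We average both over the atoms and let $N\to\infty$.

Under the target law, repeated values have vanishing probability, so $\E T_u\to\xi_u'\theta$.

For the output, generate $Y_i$ by drawing a Bernoulli variable $B_i$ with mean $f_i$, and then the number of an atom of $E_{B_i}$, uniformly in $\{1,\dots,N\}$. With probability at least $1-n^2/N$, the $n$ selected atoms are distinct. Condition on the $B_i$ and on the selected numbers, within this event. The input is then uniform on $[0,1]^n$. The unselected atoms are uniform and independent of the output, which almost surely avoids them. A position is thus counted in $T_u$ exactly when it copies some $i$ with $B_i=1$, and the conditional expectation of $m_uT_u$ is $\sum_iw_{ui}B_i$. Hence $\E T_u\to m_u^{-1}\sum_iw_{ui}f_i$.

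This proves the inequality, and the choice $\theta=\theta_0$ gives $M_u\ge(1-\eta)m_u$. \qed

\paragraph{Part (iii).} Write $m=m_1$ and $b=n/p$. Take $p$ independent sets of $N$ atoms, and let the law of level $j$ be uniform on the $j$-th set. As above, the output almost surely avoids the unselected atoms, so it contains at most $b$ distinct values from each set. Under the target law, as $N\to\infty$, the numbers of distinct values from the $p$ sets converge in law to a multinomial vector $(C_1,\dots,C_p)$ with $m$ trials and equal probabilities. Therefore $\Pb(\max_jC_j\le b)\ge1/2$, and in particular $m\le n$.

By Mallows' inequality, $\Pb(C_1\le b)^p\ge1/2$, so $\Pb(C_1\ge b+1)\le(\log2)/p$. Since $m/p\le b+1\le m$ and $1/p\le1/4$, Slud's inequality applies and gives
\[
b+1-\frac mp\ \ge\ z_p\,\frac{\sqrt{m(p-1)}}p .
\]
Multiply by $p$, and use $z_p>0$ and $m\ge n/2$. \qed

\section{Proof of Theorem~\ref{th:main}}\label{app:main}

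We use the following characterization. If a matrix $B$ has rows $b_i'$, then $h(B)\le h$ if and only if $b_ib_i'\preceq hB'B$ for all $i$. Indeed, the $i$-th leverage is the maximum of $f_i^2/\|f\|_2^2$ over nonzero $f\in\im B$.

\subsection{Main proof of Theorem~\ref{th:main}}

Let $\Lambda=\log(6n^2/\eta)$ and $h=p/r=2^{-14}\eps^4/\Lambda$. By Lemma~\ref{lem:reweight} below, there is $\omega\in[0,1]^n$, with at most $r$ coordinates different from $1$, such that $h(\diag(\omega)\X)\le h$. Put $\gamma=\gamma_r$. If $h(\X)\le h$, we may take $\omega=\one$ and $\gamma=\gamma_0$ instead. In both cases, $W=\sum_i\omega_i$ satisfies $(1-\eps/2)n\le W\le n$. We set $\bar P=W^{-1}\sum_i\omega_iP_i$.

\paragraph{The allocation.} By the definition of $\gamma$, for all $\theta\in\R^p$,
\[
\gamma\,\ell_j'\theta\le\gamma\|\Lm\theta\|_\infty\le\frac1n\sum_i\omega_i|x_i'\theta|\le\frac1W\sum_i\omega_i|x_i'\theta| .
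\]
The right-hand side is the support function of the compact convex set $\{W^{-1}\sum_i\omega_iv_ix_i:v\in[-1,1]^n\}$. Hence there is $v\in[-1,1]^n$ with
\[
\frac1W\sum_i\omega_iv_ix_i=\gamma\,\ell_j .
\]
Taking the scalar product with $\theta_0$ gives $\sum_i\omega_iv_i=0$. Define
\[
w_{\pm,i}=\omega_i\,\frac{1\pm(1-\eps)v_i}{2}.
\]
This is an allocation with masses $M_\pm=W/2$ and barycenters $\xi_\pm=W^{-1}\sum_i\omega_ix_i\pm g\ell_j$. It is balanced, and $Q_\pm=\bar P\pm g\delta_j$.

\paragraph{The sample sizes.} Since $\eps\omega_i/2\le w_{\pm,i}\le\omega_i$,
\[
w_{\pm,i}^2\,x_ix_i'\ \preceq\ h\sum_a\omega_a^2\,x_ax_a'\ \preceq\ \frac{4h}{\eps^2}\sum_aw_{\pm,a}^2\,x_ax_a' .
\]
Thus $h_\pm\le4h/\eps^2$, and $16\sqrt{h_\pm\Lambda}\le\eps/4$. Moreover $M_\pm\ge n/4$ and $n\ge2r/\eps\ge2^{15}\eps^{-5}\Lambda$, so $\sqrt{2\Lambda/M_\pm}\le\eps/4$. By Theorem~\ref{th:capacity}(i), with probability at least $1-\eta$,
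\[
N_\pm\ge(1-\eps/2)\,W/2\ge(1-\eps/2)^2\,n/2\ge(1-\eps)\,n/2 .
\]
As $N_\pm$ are integers, they are at least $m$. \qed

\subsection{Reweighting of the design}

The following lemma is due to Cohen et al.\ \cite{cohen}. We include a short proof.

\begin{lemma}\label{lem:reweight}
For every $h>0$ there is $\omega\in[0,1]^n$, with at most $p/h$ coordinates different from $1$, such that $h(\diag(\omega)\X)\le h$.
\end{lemma}

\begin{proof}
For $\lambda>0$, let $G(t)=\lambda I_p+\sum_ie^{-t_i}x_ix_i'$. The function $\log\det G(t)+h\sum_it_i$ is smooth and coercive on $[0,\infty)^n$, so it has a minimizer $t$. The first-order conditions read
\[
e^{-t_i}x_i'G(t)^{-1}x_i\le h,\qquad\text{with equality if }t_i>0 .
\]
The left-hand sides sum to at most $p$, so at most $p/h$ coordinates of $t$ are positive. Moreover, $e^{-t_i}x_ix_i'\preceq hG(t)$ for all $i$. Let $\lambda\downarrow0$ along a sequence on which the support of $t$ is constant and $(e^{-t_i/2})_i$ converges to some $\omega$. In the limit, $\omega_i^2x_ix_i'\preceq h\sum_a\omega_a^2x_ax_a'$ for all $i$.
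\end{proof}

\subsection{Optimality of the product $mg$}\label{app:product}

Let $d=1$. Consider a map as in Theorem~\ref{th:capacity}(ii) that produces two samples of size $m$ with $\xi_+-\xi_-=2g\ell_1$, and let $w$ be the resulting allocation. Let $\theta$ attain $\gamma_0$ with $\ell_1'\theta=1$, and put $f=\X\theta$. Apply the theorem to the two vectors $(\theta_0\pm\theta/\|f\|_\infty)/2$ and subtract. For both groups,
\[
\Bigl|\sum_iw_{ui}f_i-m\,\xi_u'\theta\Bigr|\le2\eta m\|f\|_\infty .
\]
Since $\|f\|_\infty\le\|f\|_1=n\gamma_0$, we obtain
\[
2mg=m(\xi_+-\xi_-)'\theta\le\sum_i(w_{+,i}-w_{-,i})f_i+4\eta m\|f\|_\infty\le n\gamma_0(1+4\eta m).
\]

\section{Proof of Theorem~\ref{th:equiv} and Corollary~\ref{cor:rates}}\label{app:equiv}

\subsection{Main proof of Theorem~\ref{th:equiv}}

\paragraph{Upper bound in (i).} Let $\psi$ be a two-sample test of level $\alpha/d$. For each $j\le d$, run the procedure with the allocation of Theorem~\ref{th:main} and apply $\psi$. Reject if one of the $d$ tests rejects. By Theorem~\ref{th:exact} and a union bound, the level is $\alpha$. Suppose that all $P_i\in\mathcal C$ and that $\delta_j\in\mathcal D$. The laws $Q_\pm$ of the $j$-th allocation are convex combinations of the $P_i$, so they belong to $\mathcal C$, and $(Q_+-Q_-)/2\in g\mathcal D$. By \eqref{eq:transfer}, the type-II error exceeds that of $\psi$ at $(Q_+,Q_-)$ by at most $\eta$. Take the infimum over $\psi$.

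\paragraph{Lower bound in (i).} Let $\theta$ attain $\Gamma$. After a change of sign, $\ell_j'\theta=1$ for some $j$. Put $f=\X\theta/\Gamma\in[-1,1]^n$. Given two samples of size $n$ from $Q_+$ and $Q_-$, let $Y_i$ be the $i$-th element of the first sample with probability $(1+f_i)/2$, and that of the second otherwise, independently over $i$. The $Y_i$ are independent and satisfy \eqref{eq:laws} with
\[
\nu=\theta_0\,\frac{Q_++Q_-}2+\frac{\theta}{\Gamma}\,\frac{Q_+-Q_-}{2}.
\]
If $Q_+=Q_-$, then $H_0$ holds. If $Q_\pm\in\mathcal C$ and $(Q_+-Q_-)/2\in\Gamma\mathcal D$, then all $P_i\in\mathcal C$ and $\delta_j\in\mathcal D$. Every test for the design therefore defines a two-sample test with the same level and no larger maximal type-II error.

\paragraph{Part (ii).} The allocation $w_{ui}=\one_{\{i\in G_u\}}$ is balanced, with $M_u=n_u$. Since $h_u\ge1/n_u$, we have $\sqrt{2n_u\Lambda}\le2n_u\sqrt{h_u\Lambda}$. By Theorem~\ref{th:capacity}(i), the procedure fails with probability at most $\eta$, and the upper bound follows from Theorem~\ref{th:exact}.

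For the lower bound, write $\one_{G_u}=\X\theta_u$. Independent i.i.d.\ samples of sizes $n_u$ from $Q_1,\dots,Q_K$ satisfy \eqref{eq:laws} with $\nu=\sum_u\theta_uQ_u$. Their group averages are the $Q_u$, and $H_0$ holds when these laws coincide. The $K$-sample problem is thus a subproblem of the problem for the design. \qed

\subsection{Proof of Corollary~\ref{cor:rates}}

We use the following results for two samples of size $m$ and fixed error probabilities in $(0,1/3)$. The constants do not depend on $m$, nor on $D$ in (b).
\begin{enumerate}
\item[(a)] For densities on $\R^D$ bounded by a fixed constant, whose difference lies in $\mathcal W^s(R)$, the minimax separation in $L^2$ is of order $m^{-2s/(4s+D)}$. The aggregated MMD test has finite-sample level and separation $O((\log\log m/m)^{2s/(4s+D)})$ for all $s,R>0$ \cite{liyuan,schrab}.
\item[(b)] On $D$ points, distinguishing $Q_+=Q_-$ from $\|Q_+-Q_-\|_1\ge\rho$, for $\rho$ below a numerical constant, needs and can be done with $m$ of order $\max(D^{1/2}\rho^{-2},D^{2/3}\rho^{-4/3})$ \cite{chan}. The error probability $1/3$ is lowered to any constant by a majority vote over disjoint subsamples.
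\end{enumerate}

In both cases the class $\mathcal C$ is convex. For a regular sequence and large $n$, Theorem~\ref{th:main} applies, with $m\ge n/4$ and $\eta\le\beta/2$. Multiplying $\mathcal D$ by $g$ or $\Gamma$ changes $\rho$ and $R$ by factors bounded away from zero and infinity, and the classes increase with $R$. The rates follow from Theorem~\ref{th:equiv}(i), using the two-sample upper bounds with error probabilities $\alpha/d$ and $\beta/2$. The adaptive statement follows from the proof of its upper bound, in which $\psi$ is arbitrary. \qed

\subsection{Examples of regular designs}\label{app:regular}

As in \cite{ozier}, let $p$ and $\Lm$ be fixed, let the entries of $\X$ be bounded, and let $\X'\X/n$ converge to an invertible matrix. Then $\|\X\theta\|_\infty\le C\|\theta\|_2$, so $\Gamma$ is bounded. For large $n$ we also have
\[
\frac{\|\X\theta\|_1}n\ge\frac{\|\X\theta\|_2^2}{n\|\X\theta\|_\infty}\ge c\|\theta\|_2 .
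\]
Removing $r=O(\log n)$ terms changes the left-hand side by $o(1)\|\theta\|_2$. Since $\|\theta\|_2$ is bounded below when $\|\Lm\theta\|_\infty=1$, so is $\gamma_r$.

Now let $d=1$, $p\log n=o(n)$ and $h(\X)\log n\to0$, so that we may take $g=\gamma_0/2$. Let $z$ be the vector of least Euclidean norm in $\{\X\theta:\ell_1'\theta=1\}$. When a single coefficient is tested, $z$ is the residual of its column on the other columns. We have $z'\X\theta=\|z\|_2^2$ whenever $\ell_1'\theta=1$, and therefore
\[
\frac{\|z\|_2^2}{n\|z\|_\infty}\le\gamma_0\le\Gamma\le\|z\|_\infty .
\]
The sequence is regular as soon as $\|z\|_\infty$ is bounded and $\|z\|_2^2/n$ is bounded below.

\section{Auxiliary results}\label{app:aux}

\paragraph{Contraction principle} \cite[Theorem 11.6]{blm}. Let $\mathcal T\subset\R^s$ be bounded and contain $0$. Let $\phi:\R\to\R$ be $1$-Lipschitz with $\phi(0)=0$, and let $F$ be convex and non-decreasing. For independent random signs $\sigma_a$,
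\[
\E F\Bigl(\sup_{t\in\mathcal T}\sum_a\sigma_a\phi(t_a)\Bigr)\le\E F\Bigl(\sup_{t\in\mathcal T}\sum_a\sigma_at_a\Bigr).
\]

\paragraph{Mallows' inequality} \cite{mallows}. A multinomial vector satisfies $\Pb(C_j\le b_j\text{ for all }j)\le\prod_j\Pb(C_j\le b_j)$.

\paragraph{Slud's inequality} \cite{slud}. Let $C$ be binomial with $m$ trials and success probability $\pi\le1/4$, and let $a$ be an integer with $m\pi\le a\le m$. With $\Phi$ the standard normal distribution function,
\[
\Pb(C\ge a)\ge1-\Phi\Bigl(\frac{a-m\pi}{\sqrt{m\pi(1-\pi)}}\Bigr).
\]

\section{Computational costs}

One run solves $Kn$ linear programs, each with at most $n+1$ variables and $p$ equality constraints. These programs involve neither the responses nor the kernel, so one selection can serve for all the variables measured on the same units. Theorem~\ref{th:exact} remains true if the maximizer in \eqref{eq:lp} is replaced by any feasible solution that depends only on $U$. A cheaper solver can therefore shorten the lists, but it cannot inflate the level.

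\end{document}
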